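\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=14cm,height=22cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Us}{U_s}
\newcommand{\ds}{\Delta_s}
\newcommand{\hs}{H_s}
\newcommand{\Pinv}{\Phi_{\mathrm{inv}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\PV}{PV}

\title{A short proof of the high frequency instabilities\\
of the Interactive Boundary Layer model}
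\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalibard, Dietert, G\'erard-Varet and Marbach proved that the Interactive Boundary Layer model (IBL), linearized around any monotone shear flow, has modes whose growth rate is quadratic in the tangential frequency. We give a short proof of this theorem, on a wider range of frequencies and with the asymptotics of the eigenvalue. Its only analytic tool is a Neumann series in $L^1$. The same tool gives their instabilities of inviscid origin, for the IBL and for the Prescribed Displacement Thickness model (PDT). We recover all of these except for one item, which we show to be false as stated and prove on a smaller range.
\end{abstract}

\section{Introduction}

\subsection{Interactive boundary layers}

In Prandtl's theory, the outer velocity $u_e$ is known before the boundary layer is computed. Interactive models make it an unknown. The PDT model determines $u_e$ by fixing the displacement thickness of the layer. The IBL model lets this thickness act on the outer Euler flow, through a normal velocity of order $\sqrt\nu$, where $\nu$ is the inverse Reynolds number.

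Tutty and Cowley \cite{TC} found necessary conditions for inviscid instability, and numerical growing modes, for the PDT model. Exact growing modes for both models were constructed by Dalibard, Dietert, G\'erard-Varet and Marbach \cite{DDGM}. Their main result is that the IBL has growth rates of order $\nu^{3/4}k^2$ at tangential frequency $k$, whatever the monotone profile. They also obtain rates of order $k$ under a criterion in the spirit of Penrose \cite{Pen}.

\subsection{Previous proofs and the present one}

The proofs of \cite{DDGM} reduce the problem to a dispersion relation, approximate it, and apply Rouch\'e's theorem. The difficulty is a resolvent bound that is uniform as $k\to\infty$. It is obtained there by a change of unknown, two weighted energy estimates and a variational construction. Dietert and G\'erard-Varet \cite{DG} carried the scheme over to the triple deck model, with other stability estimates. We know of no other proof for the IBL.

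We keep this scheme, including the inviscid solution and the exponential wall corrector of \cite{DDGM}, and simplify its steps. The main observation is that the transport terms form an operator of norm at most one on $L^1(\R_+)$. They can thus be treated as a perturbation of the heat resolvent, whose kernel is explicit. No result of \cite{DDGM} is used below.

\section{Instability results}

\subsection{Linearized systems and shear flows}

A \emph{shear flow} is a function $\Us\in C^\infty([0,\infty))$ such that
\begin{equation}\label{hyp}
\Us(0)=0,\quad \Us(\infty)=1,\quad \Us'>0,\quad
(1+y)\Us^{(j)}\in L^1\quad(j=1,2,3).
\end{equation}
Then $\ds:=\int_0^\infty(1-\Us)=\int_0^\infty y\Us'$ is finite and positive, and both $y(1-\Us)$ and $\Us'$ tend to $0$ at infinity. For $x\in\R/2\pi\Z$ and $y>0$, the linearized equations are
\begin{equation}\label{lin}
\begin{gathered}
\partial_tU+\Us\partial_xU+\Us'V-\partial_y^2U=\partial_tu_e+\partial_xu_e,
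\qquad \partial_xU+\partial_yV=0,\\
U|_{y=0}=V|_{y=0}=0,\qquad \lim_{y\to\infty}U=u_e.
\end{gathered}
\end{equation}
They are closed by one of the two relations
\[
\text{(IBL)}\quad u_e=\sqrt\nu\,|\partial_x|\int_0^\infty(u_e-U)\dd y,
\qquad
\text{(PDT)}\quad \ds u_e=\int_0^\infty(u_e-U)\dd y.
\]

\begin{definition}
A \emph{$(\lambda,k)$ instability} is a smooth solution of the form
$(U,V,u_e)=\ee^{\lambda t+\ii kx}(\mathcal U(y),\mathcal V(y),1)$ with $\Re\lambda>0$.
\end{definition}

Complex conjugation exchanges $k$ and $-k$, so we take $k\geq1$ throughout.

To state the criterion of \cite{DDGM}, let $\hs:=\Us^{-1}$ and
\[
g(u):=-(1-u)^2\hs''(u),\qquad
\chi(a):=\frac{\hs'(0)}a+\PV\int_0^1\frac{g(u)}{u-a}\dd u .
\]
Since $g\circ\Us=(1-\Us)^2\Us''/(\Us')^3$, the sign of $g$ is that of $\Us''$. Consider the zeros $a\in(0,1)$ of $g$ with $\chi(a)<\gamma$. Let $\xi_-(\gamma)$ count those where $g$ passes from positive to negative values, and $\xi_+(\gamma)$ those where it passes from negative to positive values.

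\begin{definition}
A shear flow satisfies \emph{the criterion at $\gamma\geq0$} if $\Us''$ has finitely many zeros, $\chi\neq\gamma$ at each zero of $g$ in $(0,1)$, and $\xi_-(\gamma)>\xi_+(\gamma)$.
\end{definition}

Criteria 1, 2 and 3 of \cite{DDGM} are the criterion at $\ds$, at $0$, and at some $\gamma>0$.

\subsection{Statement of the main results}

The theorems are numbered as in \cite{DDGM}. The main one is Theorem \ref{T3}.

\begin{thm}[Inviscid instability for PDT]\label{T1}
If $\Us$ satisfies the criterion at $\ds$, there are $K,\eta>0$ such that the PDT system has, for each $k\geq K$, a $(\lambda,k)$ instability with $\Re\lambda\geq\eta k$.
\end{thm}

\begin{thm}[Inviscid instabilities for IBL]\label{T2}
Write $\gamma=(\sqrt\nu k)^{-1}$.
\begin{itemize}
\item[(i)] If $\Us$ satisfies the criterion at $0$, there are $K,\eta,\gamma_+>0$ such that the IBL system has a $(\lambda,k)$ instability with $\Re\lambda\geq\eta k$ whenever $k\geq K$ and $\gamma\leq\gamma_+$.
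\item[(ii)] If $\Us$ satisfies the criterion at $\gamma_0>0$, the same conclusion holds for $k\geq K$ and $\gamma_-\leq\gamma\leq\gamma_+$, with some $0<\gamma_-<\gamma_0<\gamma_+$.
\item[(iii)] Suppose that $\Us''(0)>0$ and that $\Us''$ has finitely many zeros. There are $\eta,\gamma_->0$ such that, for every $\gamma_+>\gamma_-$, the IBL system has a $(\lambda,k)$ instability with $\Re\lambda\geq\eta\nu k^3$ whenever $\gamma_-\leq\gamma\leq\gamma_+$ and $k\geq K(\gamma_+)$.
\end{itemize}
\end{thm}

\begin{thm}[Unconditional instability for IBL]\label{T3}
For every shear flow there are $\bar\nu,S,\eta>0$ such that, if $\nu\leq\bar\nu$ and $\sqrt\nu k\geq S$, the IBL system has a $(\lambda,k)$ instability with $\Re\lambda\geq\eta\nu^{3/4}k^2$. More precisely, with $\eps:=\nu^{1/4}+(\sqrt\nu k)^{-1}$,
\[
\Re\lambda=\sqrt{\ds}\,\nu^{3/4}k^2\,(1+O(\eps)),\qquad
\Im\lambda=-2\ds\sqrt\nu\,k^2\,(1+O(\eps)).
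\]
\end{thm}

Let $\Gamma_3$ be the half-disc $\{a+\ii b:\ b>0,\ b^2<a(1-a)\}$. Let $\Gamma_1$ and $\Gamma_2$ be its subsets defined by $(4-3a)b^2<3a(1-a)^2$ and by $3b^2<a(2-3a)$ respectively.

\begin{thm}[Prescribed eigenvalues]\label{T4}
\leavevmode
\begin{itemize}
\item[(i)] For $\mu\in\Gamma_1$, there is a shear flow whose PDT system has $(\lambda_k,k)$ instabilities for all large $k$, with $\lambda_k\sim-\ii k\mu$.
\item[(ii)] Let $\mu\in\Gamma_2$ and $\gamma_0=0$, or let $\mu\in\Gamma_3$ and $\gamma_0>0$. There is a shear flow with the following property. For each $\epsilon>0$ there are $K,d>0$ such that the IBL system has a $(\lambda,k)$ instability with $|\lambda/k+\ii\mu|\leq\epsilon$ whenever $k\geq K$ and $|(\sqrt\nu k)^{-1}-\gamma_0|\leq d$.
\end{itemize}
\end{thm}

\subsection{Comments on the main results}

\begin{remark}[Range of frequencies]
In \cite{DDGM}, Theorem \ref{T3} is proved for $\nu^{3/4}k\geq S$. For $\nu\leq1$ this implies $\sqrt\nu k\geq S$, so our statement contains theirs.
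\end{remark}

\begin{remark}[Assumptions]\label{rk:hyp}
The profiles of \cite{DDGM} satisfy $(1+y)\Us^{(j)}\in L^2(\omega)$ for a weight with $1/\omega\in L^1$, hence \eqref{hyp}. Their second derivative has finitely many zeros. Our results thus apply to all of them. Conversely, a shear flow meets every hypothesis of \cite{DDGM} as soon as $\Us''(0)\neq0$, $\Us''$ has finitely many zeros, $1-\Us$ and its derivatives decay exponentially, and $g(u)\leq-c(1-u)^{1/4}$ near $1$ for some $c>0$. (The two remaining hypotheses are \eqref{auto} below.) The profiles that we construct are of this kind.
\end{remark}

\begin{remark}[The physical regime]
Theorem \ref{T2}(iii) is the only statement that is weaker than in \cite{DDGM}, where it is asserted for all $\gamma\geq\gamma_-$ and $\nu k^3\geq1$. The argument in \cite[Section 4.3]{DDGM} uses a constant that depends on the distance from a contour to the real axis, while this distance tends to zero. This cannot be repaired: Appendix \ref{app} gives a counterexample. We do not determine the optimal range in (iii). The appendix plays no role in the proofs of the theorems.
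\end{remark}

\subsection{Strategy of proof}

\paragraph{Reduction to a dispersion relation.}
Write $\lambda=-\ii k\mu$, so that $\Re\lambda=k\Im\mu$, and put $\mathcal U=1-w$ and $\mathcal V=\ii k(\int_0^yw-y)$. Then \eqref{lin} is equivalent to
\begin{equation}\label{ode}
L_\mu w:=\mu w-Tw-\frac\ii kw''=F,\qquad w(0)=1,\quad w(\infty)=0,
\end{equation}
where
\[
Tw:=\Us w-\Us'\int_0^yw,\qquad F:=1-\Us+y\Us'.
\]
The closing relation becomes
\begin{equation}\label{disp}
\Phi(\mu,k):=\int_0^\infty w=\gamma,
\end{equation}
with $\gamma=(\sqrt\nu k)^{-1}$ for the IBL and $\gamma=\ds$ for the PDT. We solve \eqref{ode} in $W^{2,1}(\R_+)$. Such solutions vanish at infinity, and they are smooth by the equation.

\paragraph{One expansion for both regimes.}
Everything follows from
\[
\Phi(\mu,k)=\Pinv(\mu)+\frac{1+O(1/|\mu|)}{\sqrt{-\ii k\mu}},
\]
where $\Pinv$ is explicit. Nonreal roots of $\Pinv=\gamma$ persist for large $k$, which gives Theorems \ref{T1}, \ref{T2} and \ref{T4}. For small $\gamma$ there is also a large real root, and the second term pushes it into the upper half-plane $\C_+$. This gives Theorem \ref{T3}, whose whole proof consists of Sections \ref{s:inv}, \ref{s:exp} and \ref{s:strong} and the first case of Lemma \ref{L:res}.

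\section{Characterization of inviscid instabilities}

\subsection{The inviscid solution}\label{s:inv}

For $\mu\notin[0,1]$, define
\[
r(u):=\frac{\mu-1}{\mu-u},\qquad
J(y):=\int_0^y\frac{\mu-1}{(\mu-\Us)^2},\qquad
w_0:=\frac{1-\Us}{\mu-\Us}+\Us'J .
\]
Differentiation shows that $\int_0^yw_0=y-(\mu-\Us)J$ and $w_0'=\Us''J$. The first identity gives
\begin{equation}\label{w0}
(\mu-T)w_0=F,\qquad w_0(0)=1/\mu .
\end{equation}
If $\mu$ stays at a positive distance from $[0,1]$, then $|J'|\leq C/|\mu|$ and $|J|\leq Cy/|\mu|$. The second identity and \eqref{hyp} then give
\begin{equation}\label{w0bound}
\|w_0\|_{W^{2,1}}\leq C/|\mu| .
\end{equation}
Finally, $\int_0^yw_0=\int_0^y(1-r(\Us)^2)-(1-\Us)J$, and the last term vanishes at infinity. Hence
\begin{equation}\label{Pinv}
\Pinv(\mu):=\int_0^\infty w_0=\int_0^\infty\big(1-r(\Us)^2\big)
=\int_0^\infty\frac{(1-\Us)(2\mu-1-\Us)}{(\mu-\Us)^2}.
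\end{equation}
This function is holomorphic outside $[0,1]$. In the variable $z=1/\mu$, it is holomorphic in the unit disc, real for real $z$, and equal to $2\ds z+O(z^2)$. Integrating its derivative from $\Re z$ to $z$, we get, for $|\mu|\geq4$,
\begin{equation}\label{large}
\Pinv(\mu)=\frac{2\ds+O(1/|\mu|)}\mu,\qquad
\Im\Pinv(\mu)=-\big(2\ds+O(1/|\mu|)\big)\frac{\Im\mu}{|\mu|^2}.
\end{equation}

\subsection{Roots with positive imaginary part}

In this subsection $\Us''$ has finitely many zeros. Let $\Omega:=\C_+\cup(0,1)$. As in \cite{Pen,DDGM}, we count crossings of the real axis. We do so on $\Omega$ itself, so that no approximating contours and no rates of convergence are needed.

\begin{lemma}\label{L:bdry}
The restriction of $\Pinv$ to $\C_+$ extends continuously to $\Omega$, with $\Pinv=\chi+\ii\pi g$ on $(0,1)$. One has $\mu\Pinv(\mu)\to\hs'(0)$ as $\mu\to0$ in $\Omega$. For small $\rho>0$, $\Im\Pinv<0$ on the connected set
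\[
E:=\{\mu\in\Omega:\ |\mu-\tfrac12|\geq\tfrac12\ \text{ or }\ |\mu-1|<\rho\}.
\]
\end{lemma}

\begin{proof}
As $u\to1$, $\hs'(u)\to\infty$ and $\hs''$ has a fixed sign, so $\hs''>0$ near $1$. Since $\int_0^1(1-u)\hs'=\ds$ is finite, we deduce that
\begin{equation}\label{auto}
(1-u)^2\hs'(u)\to0\quad(u\to1),\qquad g\in L^1(0,1).
\end{equation}
Indeed, $(1-u)^2\hs'(u)\leq2\int_u^1(1-t)\hs'(t)\dd t$ near $1$, and the second claim follows by integrating $g$ by parts.

Now $1-r(u)^2$ is the derivative of $(1-u)^2/(u-\mu)$. Setting $u=\Us(y)$ in \eqref{Pinv} and integrating by parts gives
\begin{equation}\label{cauchy}
\Pinv(\mu)=\frac{\hs'(0)}\mu+\int_0^1\frac{g(u)}{u-\mu}\dd u .
\end{equation}
For $\mu=a+\ii b\in\C_+$ with $a<1$, put $a_+=\max(a,0)$ and rewrite this as
\begin{equation}\label{log}
\Pinv(\mu)=\frac{\hs'(0)}\mu+g(a_+)\log\Big(1-\frac1\mu\Big)
+\int_0^1\frac{g(u)-g(a_+)}{u-\mu}\dd u .
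\end{equation}
As $|u-\mu|\geq|u-a_+|$, the integrand is bounded by $C(1+|g(u)|)$, locally uniformly in $a<1$. The integral is therefore continuous on $\{\Re\mu<1\}$, and it is real for real $\mu$. The logarithm tends to $\log(1/a-1)+\ii\pi$ as $\mu\to a\in(0,1)$. This proves the first two claims.

For the last one, we compute
\begin{equation}\label{r}
|\mu-u|^2\,r(u)=(1-a)(u-a)+b^2+\ii b(1-u).
\end{equation}
The real part is positive when $\mu$ is outside the disc with diameter $[u,1]$. So if $b>0$ and $|\mu-\frac12|\geq\frac12$, then $\Im(r(u)^2)>0$ for $0<u<1$, and $\Im\Pinv(\mu)<0$ by \eqref{Pinv}. As $\mu\to1$ in $\C_+$, \eqref{cauchy} and Fatou's lemma give
\[
\limsup\frac{\Im\Pinv(\mu)}b\leq\int_0^1\frac{g(u)}{(1-u)^2}\dd u=-\int_0^1\hs''=-\infty .
\]
At real points close to $1$, $\Im\Pinv=\pi g<0$.
\end{proof}

\begin{proposition}\label{P:root}
If $\Us$ satisfies the criterion at $\gamma$, then $\Pinv(\mu)=\gamma$ for some $\mu\in\C_+$.
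\end{proposition}

\begin{proof}
Suppose not. By the criterion, $f:=\Pinv-\gamma$ has no zero on $(0,1)$ either. It thus has a continuous argument $\vartheta$ on the convex set $\Omega$, and we may choose $\vartheta\in(-\pi,0)$ on $E$.

Near $0$, the function $\vartheta+\arg\mu$ is a continuous argument of $\mu f(\mu)$, which has positive real part. It lies in $(-\frac\pi2,\frac\pi2)$ on the imaginary axis, hence everywhere near $0$. So $\vartheta(a)\in(-\pi,\pi)$ for $a$ near either end of $(0,1)$. Along this interval, $\vartheta$ therefore crosses $\pi+2\pi\Z$ as often upwards as downwards.

But $\vartheta(a)\in\pi+2\pi\Z$ means that $g(a)=0$ and $\chi(a)<\gamma$, and $\sin\vartheta$ has the sign of $g$. There are thus $\xi_-(\gamma)$ upward and $\xi_+(\gamma)$ downward crossings. This contradicts $\xi_-(\gamma)>\xi_+(\gamma)$.
\end{proof}

\section{Persistence of inviscid instabilities}

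\subsection{The resolvent as a Neumann series}

Let $\mathcal D:=\{w\in W^{2,1}(\R_+):w(0)=0\}$ and
\[
\Sigma:=\{\mu\in\C:\ |\mu|\geq4,\ |\arg(-\ii\mu)|\leq2\pi/3\}.
\]

\begin{lemma}\label{L:res}
The operator $L_\mu:\mathcal D\to L^1$ is invertible, and $\|L_\mu^{-1}\|_{L^1\to L^1}\leq C/|\mu|$, in each of the following cases:
\begin{itemize}
\item[(a)] $\mu\in\Sigma$ and $k\geq1$, with $C=4$;
\item[(b)] $\mu$ lies in a compact set $Q\subset\C_+$ and $k\geq K$, with $C,K$ depending on $Q$ and $\Us$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta\neq0$ satisfy $|\arg(-\ii\zeta)|\leq2\pi/3$, and let $s=\sqrt{-\ii k\zeta}$ be the principal root, so that $\Re s\geq|s|/2$. The inverse of $\zeta-\frac\ii k\partial_y^2:\mathcal D\to L^1$ is
\[
G_\zeta f(y)=\frac s{2\zeta}\int_0^\infty\big(\ee^{-s|y-z|}-\ee^{-s(y+z)}\big)f(z)\dd z .
\]

\emph{Case (a).} Integrating the modulus of the kernel in $y$ gives $\|G_\zeta\|\leq|s|/(|\zeta|\Re s)\leq2/|\zeta|$. By Fubini's theorem,
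\[
\|Tw\|_{L^1}\leq\int_0^\infty\Us|w|+\int_0^\infty(1-\Us)|w|=\|w\|_{L^1}.
\]
Hence $\|TG_\mu\|\leq\frac12$, and $L_\mu^{-1}=G_\mu\sum_{n\geq0}(TG_\mu)^n$ has norm at most $4/|\mu|$.

\emph{Case (b).} We expand around a distant point $\ii N$, writing
\[
L_\mu=\Big(\ii N-\frac\ii k\partial_y^2\Big)-B,\qquad B:=\ii N-\mu+T .
\]
Let $\delta:=\min_Q\Im\mu$. Fix $N\geq\delta$ so large that, for $\mu\in Q$ and $u\in[0,1]$,
\[
|\ii N-\mu+u|^2=N^2-2N\Im\mu+|\mu-u|^2\leq(N-\delta/2)^2 .
\]
To make the nonlocal part of $T$ small, we use Bielecki's device for Volterra operators \cite{Bie}. Put $M:=4/\delta$ and equip $L^1$ with the equivalent norm $\|w\|_M:=\int_0^\infty|w|\ee^{-M\Us}$. Then
\[
\Big\|\Us'\int_0^yw\Big\|_M\leq\int_0^\infty|w(z)|\int_z^\infty\Us'\ee^{-M\Us}\dd y\dd z\leq\frac1M\|w\|_M ,
\]
so $\|B\|_M\leq N-\delta/4$.

For $\zeta=\ii N$, the number $s=\sqrt{kN}$ is real, and the kernel of $G_{\ii N}$ has modulus at most $\frac s{2N}\ee^{-s|y-z|}$. The weights at $y$ and $z$ have ratio at most $\ee^{\ell|y-z|}$, where $\ell:=M\|\Us'\|_\infty$. Thus $\|G_{\ii N}\|_M\leq\frac s{N(s-\ell)}$ once $s>\ell$. For large $k$ we obtain $\|BG_{\ii N}\|_M\leq1-\delta/(8N)$. So $L_\mu^{-1}=G_{\ii N}\sum_{n\geq0}(BG_{\ii N})^n$ is bounded uniformly in $k$ and $\mu\in Q$.
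\end{proof}

\subsection{Expansion of the dispersion relation}\label{s:exp}

\begin{proposition}\label{P:exp}
In both cases of Lemma \ref{L:res}, problem \eqref{ode} has a unique solution in $W^{2,1}$, the function $\Phi(\cdot,k)$ is holomorphic near $\mu$, and
\begin{equation}\label{exp}
\Big|\Phi(\mu,k)-\Pinv(\mu)-\frac1s\Big|\leq\frac C{|\mu||s|},\qquad s:=\sqrt{-\ii k\mu}.
\end{equation}
\end{proposition}

\begin{proof}
The solution is $w=\ee^{-y}+L_\mu^{-1}(F-L_\mu\ee^{-y})$. It is holomorphic in $\mu$ because $L_\mu$ is affine in $\mu$. Set
\[
\tilde w:=w-w_0-(1-1/\mu)\ee^{-sy}.
\]
By \eqref{w0} and $L_\mu\ee^{-sy}=-T\ee^{-sy}$, we have $\tilde w\in\mathcal D$ and
\[
L_\mu\tilde w=\frac\ii kw_0''+(1-1/\mu)\,T\ee^{-sy}.
\]
By \eqref{w0bound} and $\|T\|\leq1$, the two terms have $L^1$ norms $O(|s|^{-2})$ and $O(|s|^{-1})$. As $|s|$ is bounded below, Lemma \ref{L:res} gives $\|\tilde w\|_{L^1}\leq C/(|\mu||s|)$. Integrating the definition of $\tilde w$ over $\R_+$ yields \eqref{exp}.
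\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{lemma}\label{L:pers}
Let $\Pinv(\mu_0)=\gamma_0$ with $\mu_0\in\C_+$, and let $\epsilon>0$. There are $K,d>0$ such that \eqref{disp} has a root $\mu\in\C_+$ with $|\mu-\mu_0|<\epsilon$ whenever $k\geq K$ and $|\gamma-\gamma_0|\leq d$.
\end{lemma}

\begin{proof}
By \eqref{large}, $\Pinv$ is not constant. Choose a closed disc $Q\subset\C_+$ with center $\mu_0$ and radius less than $\epsilon$, on whose boundary $|\Pinv-\gamma_0|\geq3d>0$. For large $k$, \eqref{exp} gives $|\Phi-\Pinv|\leq d$ on $Q$. Rouch\'e's theorem concludes the proof.
\end{proof}

Theorem \ref{T1} and items (i) and (ii) of Theorem \ref{T2} follow from Proposition \ref{P:root} and this lemma, with $\epsilon=\eta=\frac12\Im\mu_0$.

In item (iii), $g$ is positive near $0$ and negative near $1$. So $\xi_-(\gamma)-\xi_+(\gamma)=1$ as soon as $\gamma$ exceeds the values of $\chi$ at the zeros of $g$, and Proposition \ref{P:root} gives a root $\mu_\gamma\in\C_+\setminus E$. By continuity, $\Pinv$ is bounded on $\Omega\setminus E$ outside any neighborhood of $0$. Hence $\mu_\gamma\to0$ as $\gamma\to\infty$, and $\gamma\mu_\gamma\to\hs'(0)$ by Lemma \ref{L:bdry}. In particular $\arg(1-1/\mu_\gamma)\to\pi$. The imaginary part of \eqref{log} then gives
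\[
\gamma^2\Im\mu_\gamma\longrightarrow\pi g(0)\hs'(0)=:2\eta>0 .
\]
Choose $\gamma_-$ such that $\gamma^2\Im\mu_\gamma>\eta$ for $\gamma\geq\gamma_-$. By Lemma \ref{L:pers}, each point of $[\gamma_-,\gamma_+]$ has a neighborhood on which, for large $k$, \eqref{disp} has a root with $\gamma^2\Im\mu>\eta$. Finitely many of these neighborhoods cover the interval. Since $k\gamma^{-2}=\nu k^3$, item (iii) follows. \qed

\section{Viscosity-induced instabilities for IBL}\label{s:strong}

We prove Theorem \ref{T3}. Let $m:=2\ds\sqrt\nu k=2\ds/\gamma$. Both $1/m$ and $\sqrt{m/k}$ are $O(\eps)$, and we can make $\eps$ as small as we wish by the choice of $\bar\nu$ and $S$.

For $m\geq8$, the disc $|\mu-m|\leq m/2$ lies in $\Sigma$. On this disc, \eqref{large} and \eqref{exp} give
\[
\mu\big(\Phi(\mu,k)-\gamma\big)=2\ds\Big(1-\frac\mu m\Big)+O(\eps).
\]
The main term has modulus $\ds$ on the boundary circle. By Rouch\'e's theorem, \eqref{disp} has a root $\mu$ in the disc, and the same formula shows that $\mu=m(1+O(\eps))$. This is the claim on $\Im\lambda=-k\Re\mu$.

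At this root, $1/s=\ee^{\ii\pi/4}(km)^{-1/2}(1+O(\eps))$. Since $\Phi(\mu,k)=\gamma$ is real, the imaginary part of \eqref{exp} and the second formula in \eqref{large} give
\[
\frac{2\ds\Im\mu}{m^2}\,(1+O(\eps))=\frac{1+O(\eps)}{\sqrt{2km}} .
\]
Therefore
\[
\Re\lambda=k\Im\mu=\frac{k^{1/2}m^{3/2}}{2\sqrt2\,\ds}(1+O(\eps))
=\sqrt{\ds}\,\nu^{3/4}k^2(1+O(\eps)).
\]
This proves the theorem, with $\eta=\frac12\sqrt{\ds}$. \qed

\section{Construction of unstable shear flows}

We prove Theorem \ref{T4}. Fix $\mu=a+\ii b\in\Gamma_3$. By Lemma \ref{L:pers}, it is enough to find a shear flow with $\Pinv(\mu)=\ds$ in case (i), and with $\Pinv(\mu)=\gamma_0$ in case (ii). We use the convexity idea of \cite[Section 6]{DDGM}, in a form that treats the three domains together.

\paragraph{A convex family of profiles.}
Let $h$ be an even polynomial, positive on $[0,1]$, and solve $\Us'=(1-\Us)/h(\Us)$ with $\Us(0)=0$. Then $1-\Us$ and its derivatives decay exponentially. Moreover $g=-h-(1-u)h'$ is a polynomial, negative at $0$ and at $1$. So $\Us$ is a shear flow as in Remark \ref{rk:hyp}, and
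\[
\ds=\int_0^1h,\qquad \Pinv(\mu)=\int_0^1ph,\qquad
p(u):=\frac{1-r(u)^2}{1-u}=\frac{2\mu-1-u}{(\mu-u)^2}.
\]

For a continuous function $q$, the numbers $\int_0^1qh$ form a convex cone $\mathcal K(q)\subset\C$. By the Weierstrass theorem, its closure contains $q([0,1])$. Being convex, $\mathcal K(q)$ has the same interior as its closure. Suppose that $q$ takes a positive real value and that $\Im q(0)>0>\Im q(1)$. Then the closure contains a sector around $(0,\infty)$, so $(0,\infty)\subset\mathcal K(q)$. If moreover the segment $[q(0),q(1)]$ meets $(-\infty,0)$, then $\mathcal K(q)=\C$.

\paragraph{The three spectral domains.}
By \eqref{r}, $\Re r$ is negative at $0$ and positive at $1$. At its zero $u_0$, we have $p(u_0)=(1+|r(u_0)|^2)/(1-u_0)>1$. With $n:=|\mu|^2<a$, the values $p(0)=(2\mu-1)/\mu^2$ and $p(1)=2/(\mu-1)$ satisfy
\[
\Im p(0)=\frac{2b(a-n)}{n^2}>0,\qquad \Im p(1)=-\frac{2b}{|1-\mu|^2}<0 .
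\]
So every $\gamma_0>0$ belongs to $\mathcal K(p)$, which settles $\Gamma_3$.

The segment $[p(0),p(1)]$ meets the real axis at
\[
x_*=\frac{\Im\big(p(0)\overline{p(1)}\big)}{\Im p(0)-\Im p(1)}
=\frac{3n-2a}{(a-n)|1-\mu|^2+n^2}.
\]
If $\mu\in\Gamma_2$, then $x_*<0$, so $0\in\mathcal K(p)$. In the last fraction, the denominator minus the numerator equals $3a(1-a)^2-(4-3a)b^2$. If $\mu\in\Gamma_1$, we thus have $x_*<1$. Then $0\in\mathcal K(p-1)$, which means that $\Pinv(\mu)=\ds$ for some $h$. \qed

\begin{thebibliography}{9}

\bibitem{AB} D.~Albritton and R.~Beekie,
\emph{Sharp uniform-in-diffusivity mixing rates for passive scalars in parallel shear flows}, arXiv:2511.18536.

\bibitem{AWXY} R.~Alexandre, Y.-G.~Wang, C.-J.~Xu and T.~Yang,
\emph{Well-posedness of the Prandtl equation in Sobolev spaces}, J. Amer. Math. Soc. 28 (2015).

\bibitem{Bie} A.~Bielecki,
\emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III 4 (1956).

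\bibitem{DDGM} A.-L.~Dalibard, H.~Dietert, D.~G\'erard-Varet and F.~Marbach,
\emph{High frequency analysis of the unsteady Interactive Boundary Layer model}, arXiv:1710.04510. All our references are to the arXiv text.

\bibitem{DG} H.~Dietert and D.~G\'erard-Varet,
\emph{On the ill-posedness of the triple deck model}, arXiv:2105.02053.

\bibitem{MW} N.~Masmoudi and T.~K.~Wong,
\emph{Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods}, Comm. Pure Appl. Math. 68 (2015).

\bibitem{Pen} O.~Penrose,
\emph{Electrostatic instabilities of a uniform non-Maxwellian plasma}, Phys. Fluids 3 (1960).

\bibitem{TC} O.~R.~Tutty and S.~J.~Cowley,
\emph{On the stability and the numerical solution of the unsteady interactive boundary-layer equation}, J. Fluid Mech. 168 (1986).

\end{thebibliography}

\appendix
\section{A counterexample in the physical regime}\label{app}

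Take $\Us'(y)=c\,\ee^{-(y-1)^2/2}$, with $c$ chosen so that $\Us(\infty)=1$. Then $\Us''(0)>0$, and $\Us''$ vanishes only at $y=1$. At infinity, $(1-\Us)/\Us'\sim1/y$ and $g(\Us(y))\sim-1/y$. By Remark \ref{rk:hyp}, this profile meets all the hypotheses of \cite{DDGM}.

\begin{proposition}\label{P:cex}
There is $\sigma_0>0$ such that, for every $\Lambda\geq1$ and all large $k$, the IBL system with $\nu=\Lambda k^{-3}$ has no $(\lambda,k)$ instability with $\Re\lambda\geq\sigma_0$.
\end{proposition}

Here $\nu k^3\geq1$ and $\gamma=\sqrt{k/\Lambda}\to\infty$. The third item of \cite[Theorem 2]{DDGM} would give an instability with $\Re\lambda\geq\eta\Lambda$, which is impossible for $\Lambda\geq\sigma_0/\eta$.

Below, $\|\cdot\|$ is the $L^2$ norm, $\sigma:=\Re\lambda$, $a:=\Re\mu$, and
\[
A:=\lambda+\ii k\Us-\partial_y^2=\sigma+\ii k(\Us-a)-\partial_y^2 .
\]
The constants in $\lesssim$ are absolute. We start with a variant of the classical resolvent estimate for monotone shear flows (see for instance \cite[Appendix B]{AB}).

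\begin{lemma}\label{L:airy}
Let $\sigma\geq3$, $|a|\leq4$ and $\|f\|\leq1$. There is $\theta\in H^2$ with $A\theta=f$ and $\theta'(0)+\theta(0)=0$, and it satisfies
\[
\|\theta\|\leq\frac1{\sigma-2},\qquad |\theta(0)|+\int_0^\infty\Us'|\theta|\lesssim k^{-1/2}.
\]
\end{lemma}

\begin{proof}
For $v\in H^2$ with $v'(0)+v(0)=0$, put $N=\|v\|$, $D=\|v'\|$ and $X=\|(\Us-a)v\|$. Recall that $\|v\|_\infty^2\leq2ND$. The real part of $\int\bar v\,Av$ and the imaginary part of $\int(\Us-a)\bar v\,Av$ give
\begin{equation}\label{mult}
(\sigma-2)N^2+\tfrac12D^2\leq\|Av\|N,\qquad kX^2\leq\|Av\|X+D\|\Us'v\| .
\end{equation}
The first computation also shows that the form of $A$ is coercive on $H^1$. So $\theta$ exists by the Lax--Milgram lemma, with $\|\theta\|\leq1/(\sigma-2)$ and $\|\theta'\|\lesssim1$. Let $d:=k^{-1/3}$ and $I:=\{y:|\Us(y)-a|<d\}$, so that $\int_I\Us'\leq2d$.

First take $v=\varphi\theta$, where $\varphi$ is a cutoff supported in $[0,1]$ and equal to $1$ near $0$. Then $\|Av\|\lesssim1$, and \eqref{mult} gives $D\lesssim N^{1/2}$ and $X\lesssim k^{-1}+k^{-1/2}N^{3/4}$. Since $|I\cap[0,1]|\lesssim d$, we also have $N^2\lesssim dND+X^2/d^2$, hence $N\lesssim dD+X/d$. For $t=k^{2/3}N$, this yields $t\lesssim t^{1/2}+1+t^{3/4}$. So $N\lesssim k^{-2/3}$, $D\lesssim k^{-1/3}$ and $|\theta(0)|^2\lesssim k^{-1}$.

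Next take $v=\theta$, for which $X,D\lesssim1$. An integration by parts gives
\[
Z^2:=\int_0^\infty\Us'|\theta|^2=a|\theta(0)|^2-2\Re\int_0^\infty(\Us-a)\theta\bar\theta'\lesssim k^{-1}+X .
\]
By \eqref{mult}, $kX^2\lesssim X+Z\lesssim X^{1/2}+k^{-1/2}$. Thus $X\lesssim k^{-2/3}$ and $Z\lesssim k^{-1/3}$. The Cauchy--Schwarz inequality on $I$ and on its complement gives $\int\Us'|\theta|\lesssim d^{1/2}Z+d^{-1/2}X\lesssim k^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cex}]
Suppose that such instabilities exist along a sequence $k\to\infty$. The function $w=1-\mathcal U$ is bounded, and \eqref{ode} shows that $(\lambda+\ii k)w-w''$ has Gaussian decay. So $w$ and its derivatives decay exponentially. By \eqref{large} and Proposition \ref{P:exp}, $\Phi$ is bounded on $\Sigma$ uniformly in $k$. As $\gamma\to\infty$, we get $|\mu|<4$ for large $k$.

\emph{The good unknown.} Following \cite{AWXY,MW}, set $h:=\Us'(w/\Us')'=w'+(y-1)w$. We apply $\partial_y+y-1$ to \eqref{ode}, and we use $w''(0)=\lambda+\ii k$, which is \eqref{ode} at $y=0$. This gives
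\begin{equation}\label{h}
Ah=\ii k(1-y)(1-\Us)-2w',\qquad h'(0)+h(0)=\lambda+\ii k .
\end{equation}
Two integrations by parts give
\begin{equation}\label{gam}
\gamma=\frac1{\Us'(0)}+\int_0^\infty\frac{1-\Us}{\Us'}\,h,\qquad
\|h\|^2=\|w'\|^2+1+\int_0^\infty y(y-2)|w|^2 .
\end{equation}
On $[0,2]$, we have $|w|\lesssim1+\|h\|$, because $w/\Us'=1/\Us'(0)+\int_0^yh/\Us'$. The second identity therefore yields $\|w'\|\lesssim1+\|h\|$.

\emph{A bound by duality.} For large $k$, $h\neq0$ by the first identity. Let $\theta$ be given by Lemma \ref{L:airy} for $f=\bar h/\|h\|$. Using \eqref{h} and $|1-y|(1-\Us)\lesssim\Us'$, we find
\[
\|h\|=\int_0^\infty h\,A\theta=\int_0^\infty\theta\,Ah-(\lambda+\ii k)\theta(0)
\lesssim\sqrt k+\frac{1+\|h\|}{\sigma-2}.
\]
We now fix $\sigma_0$, independently of $\Lambda$, so large that this implies $\|h\|\lesssim\sqrt k$.

\emph{Conclusion.} Along a subsequence, $\mu\to\mu_\infty$ and $h/\sqrt k\rightharpoonup h_\infty$ weakly in $L^2$. Dividing \eqref{h} by $k^{3/2}$ gives $(\Us-\mu_\infty)h_\infty=0$ in the sense of distributions. As $\Us$ is strictly increasing, $h_\infty=0$. Since $(1-\Us)/\Us'\in L^2$, the first identity in \eqref{gam} gives $\gamma/\sqrt k\to0$. This contradicts $\gamma/\sqrt k=\Lambda^{-1/2}$.
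\end{proof}

\end{document}
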